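\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\oK}{\overline K}
\newcommand{\rS}{\mathrm S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\title{The direct sum conjecture for lexicographic\\
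multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the analogue of Goncharov's direct sum conjecture for Thakur's lexicographic multiple zeta values, the function-field values which satisfy the classical stuffle product. In particular, every lexicographic multiple zeta-star value is transcendental. The theorem holds for an uncountable family of sums, which also contains the usual multiple zeta values and the multiple Dedekind zeta values of cyclotomic function fields. It thus extends Chang's direct sum theorem beyond the periods of $t$-motives.

We also show that every algebraic relation among these values survives all small twists of the lexicographic order. We deduce that every non-trivial linear combination of the lexicographic double zeta values $\zeta_l(s_1,s_2)$ with $s_1>s_2$ is transcendental over the field generated by all the usual multiple zeta values.

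The proofs use no $t$-motives. They combine a new transcendence criterion for truncated sums with a congruence which controls the fixed relations among such sums.
\end{abstract}

\section{Introduction}
A \emph{tuple} is a finite non-empty sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. It has \emph{depth} $r$ and \emph{weight} $\wt(\fs)=s_1+\cdots+s_r$. We write $[t^j]f$ for the coefficient of $t^j$ in a Laurent series $f$.

\subsection{Classical multiple zeta values}
For $s_1>1$, the real multiple zeta value (MZV) of $\fs$ is the sum of $n_1^{-s_1}\cdots n_r^{-s_r}$ over $n_1>\cdots>n_r>0$. These numbers satisfy the stuffle product because the positive integers are totally ordered. Goncharov's direct sum conjecture \cite{Gon1997} predicts that there is no linear relation between different weights. It would imply that all MZVs are transcendental, and it is open.

\subsection{Thakur's two kinds of multiple zeta values}
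Let $q$ be a power of a prime $p$. Put $A=\Fq[\theta]$ and $K=\Fq(\theta)$. Write $A_+$ for the set of monic polynomials, and $A_{+,d}$ for those of degree $d$. Let $\bbC_\infty$ be a completed algebraic closure of $\Fq((\theta^{-1}))$, with $|\theta|=q$, and let $\oK$ be the algebraic closure of $K$ in it. The power sums are $\rS_d(s)=\sum_{a\in A_{+,d}}a^{-s}$.

Fix a total order $<$ on $\Fq$ with least element $0$. For distinct $a,a'\in A_+$, write $a\prec a'$ if $[\theta^j]a<[\theta^j]a'$, where $j=\deg(a-a')$. This is the lexicographic order. Thakur \cite[\S5.10]{Thakur2004} considered two analogues of MZVs, both sums over $A_+$:
\[
\zeta(\fs)=\sum_{\deg a_1>\cdots>\deg a_r}\frac1{a_1^{s_1}\cdots a_r^{s_r}},
\qquad
\zeta_l(\fs)=\sum_{a_1\succ\cdots\succ a_r}\frac1{a_1^{s_1}\cdots a_r^{s_r}}.
\]
The second kind satisfies the classical stuffle product. Replacing $\succ$ by $\succeq$ defines the star values $\zeta_l^\star(\fs)$.

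The first kind is now well understood. Anderson and Thakur \cite{AT2009} showed that $\zeta(\fs)$ is a period of a $t$-motive, so that the criterion of Anderson, Brownawell and Papanikolas \cite{ABP2004} applies. This led to the following result.

\begin{theorem}[Chang, \cite{Chang2014}]\label{thm:Chang}
For $w\geq1$, consider the $\oK$-span of the values $\zeta(\fs)$ of weight $w$. The sum of these spaces and $\oK$ is direct.
\end{theorem}

A basis in each weight was then found in \cite{CCM2023,IKLNDP2024}. More recently the $\Fq$-linear relations were studied in \cite{HHLL2026}, and a polynomial basis was given in \cite{Lai2026}. Hu \cite{Hu2026} completed the proof of Todd's relation conjecture and determined the fixed and binary relations. These are the identities among power sums from which all linear relations of the $\zeta(\fs)$ are obtained by summation.

The independence statements in all of this work rest on the period interpretation. None is known for $\zeta_l(\fs)$, and we know of no previous general transcendence result for these values.

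We shall treat both kinds at once, together with a family of twisted orders. Let $G=1+t^{-1}\Fq[[t^{-1}]]$, with the $t^{-1}$-adic topology. For $g\in G$ and $a\in A$, put
\[
\delta_j^g(a)=[t^j]\bigl(g(t)a(t)\bigr).
\]
Define the total order $\prec_g$ on $A_+$ by using $\delta_j^g(a)$ in place of $[\theta^j]a$. Thus $\prec_1$ is $\prec$.

\begin{definition}\label{def:pattern}
Fix $N\in A_+$. The \emph{$g$-pattern} of $(a_1,\ldots,a_r)\in A_+^r$ consists of
\begin{enumerate}
\item the residues of the $a_i$ modulo $N$;
\item the integers $\deg a_i-\deg a_j$;
\item the set of pairs $(i,j)$ with $a_i\prec_g a_j$.
\end{enumerate}
For an \emph{arbitrary} set $\Pi$ of such data, let $\zeta_\Pi^g(\fs)$ be the sum of $a_1^{-s_1}\cdots a_r^{-s_r}$ over all elements of $A_+^r$ whose $g$-pattern lies in $\Pi$. We call $\zeta_\Pi(\fs)=\zeta^1_\Pi(\fs)$ a \emph{patterned MZV} of weight $\wt(\fs)$. It is \emph{order-free} if membership in $\Pi$ depends only on (i) and (ii).
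\end{definition}

Let $\cZ_w$ be the $\oK$-span of the patterned MZVs of weight $w$, for all $N$ and $\Pi$, and let $\cZ_0=\oK$. Clearly $\cZ_w\cZ_{w'}\subset\cZ_{w+w'}$. The values $\zeta(\fs)$, $\zeta_l(\fs)$ and $\zeta_l^\star(\fs)$ are patterned MZVs. So is
\[
\sum_{j\in J}\sum_{d\geq0}\rS_{d+j}(1)\rS_d(1)
\]
for every $J\subset\bbZ_{\geq0}$. The absolute value of the inner sum is strictly decreasing in $j$, so these numbers are distinct. Hence there are uncountably many patterned MZVs, while $t$-motives over $\oK$ have only countably many periods.

For another example, let $L/K$ be an extension of degree $n$ contained in a Carlitz cyclotomic field. Define its multiple Dedekind zeta values by
\[
\zeta_L(\fs)=\sum_{\deg \mathrm N\fa_1>\cdots>\deg \mathrm N\fa_r}
\frac1{(\mathrm N\fa_1)^{s_1}\cdots(\mathrm N\fa_r)^{s_r}}.
\]
Here the $\fa_i$ are non-zero ideals of the integral closure of $A$ in $L$, and $\mathrm N\fa_i\in A_+$ is the norm. Define $\zeta_L^\star(\fs)$ by using weak inequalities. The function counting the ideals of given norm is the Dirichlet convolution of the $n$ primitive Dirichlet characters attached to $L$. Reducing this identity modulo a prime above $p$ shows that $\zeta_L(\fs)$ and $\zeta_L^\star(\fs)$ lie in $\cZ_{n\wt(\fs)}$.

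\subsection{Main results}
The first result extends Theorem~\ref{thm:Chang} to all patterned MZVs.

\begin{theorem}[Direct sum theorem]\label{thm:direct}
The natural map $\bigoplus_{w\geq0}\cZ_w\to\bbC_\infty$ is injective.
\end{theorem}

In $\zeta_l^\star(\fs)$ and $\zeta_L^\star(\fs)$ one term equals $1$ and all other terms are smaller. These values are therefore non-zero, and we get the following.

\begin{corollary}
For $w\geq1$, every non-zero element of $\cZ_w$ is transcendental over $K$. In particular, $\zeta_l^\star(\fs)$ and $\zeta_L^\star(\fs)$ are transcendental for every tuple $\fs$.
\end{corollary}

The second result gives a further symmetry of the relations.

\begin{theorem}[Twisting theorem]\label{thm:twist}
Let $\Phi$ be a polynomial over $\oK$ such that $\Phi(\zeta_{\Pi_1}(\fs_1),\ldots,\zeta_{\Pi_n}(\fs_n))=0$. Then
\[
\Phi\bigl(\zeta^g_{\Pi_1}(\fs_1),\ldots,\zeta^g_{\Pi_n}(\fs_n)\bigr)=0
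\]
for all $g$ in some neighbourhood of $1$ in $G$.
\end{theorem}

We use it to separate the two kinds of MZVs. Let $\cK$ be the field generated over $\oK$ by all order-free patterned MZVs and all symmetric sums $\zeta_l(s,\ldots,s)$. It contains every $\zeta(\fs)$ and every $\zeta_L(\fs)$. By the stuffle product, it also contains $\zeta_l(s_1,s_2)+\zeta_l(s_2,s_1)$. No further linear reduction is possible in depth two.

\begin{theorem}\label{thm:double}
Every non-trivial $\oK$-linear combination of the values $\zeta_l(s_1,s_2)$ with $s_1>s_2$ is transcendental over $\cK$.
\end{theorem}

For instance, $\zeta_l(2,1)$ is transcendental over $\cK$, in contrast with Euler's identity $\zeta(2,1)=\zeta(3)$ for real MZVs. We do not determine all relations in a fixed weight, nor which non-star values of depth at least three vanish.

\medskip
\noindent\textbf{Statement on AI use.} This paper, including its proofs, was produced by an AI model.

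\medskip
Section~\ref{sec:transfer} expresses truncated patterned MZVs through a class of basic sums. Section~\ref{sec:fixed} treats the fixed relations among basic sums. Theorems~\ref{thm:direct} and~\ref{thm:twist} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:double} in Section~\ref{sec:double}.

\section{From patterned MZVs to basic sums}\label{sec:transfer}

\subsection{Basic sums}
For $j\geq0$, put
\[
l_j=\prod_{i=1}^{j}(\theta-\theta^{q^i}),\qquad
b_j(t)=\prod_{i=0}^{j-1}(t-\theta^{q^i}).
\]
A \emph{residue form} is an $\Fq$-linear map $\chi:\Fq[t]\to\Fq$ which vanishes on a non-zero ideal. We extend it $K$-linearly to $K[t]$.

\begin{definition}\label{def:basic}
A \emph{basic sum} is a function of $(g,k)\in G\times\bbZ_{\geq0}$ of the form
\begin{equation}\label{eq:basic}
Y^g(k)=\sum_{0\leq j_1,\ldots,j_r\leq k}C(j_1-k,\ldots,j_r-k)
\prod_{\nu=0}^{r}\frac{\theta^{h_\nu q^{j_\nu}}}{l_{j_\nu}^{s_\nu}}
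\prod_{\alpha=1}^{\rho}\Lambda_\alpha,
\qquad j_0=k.
\end{equation}
Here $r,\rho\geq0$, the function $C:\bbZ^r\to\Fq$ is arbitrary, $h_\nu\in\bbZ$, $s_0\geq0$ and $s_1,\ldots,s_r\geq1$. Each \emph{digit factor} $\Lambda_\alpha$ is either
\[
[t^{j_\mu+e}]\bigl(g\,b_{j_\nu}\bigr)\qquad\text{or}\qquad \chi(b_{j_\nu}),
\]
with fixed $0\leq\mu,\nu\leq r$, a fixed integer $e$, or a fixed residue form $\chi$. The expression \eqref{eq:basic} has \emph{weight} $w=\sum_\nu s_\nu$ and \emph{size} $2w+\rho+\sum_\nu|h_\nu|$.
\end{definition}

A product of basic sums is a basic sum, and both the weights and the sizes add. Let $\cT_w$ be the $\oK$-span of the basic sums of weight $w$, and let $\cT$ be the algebra $\sum_w\cT_w$. We denote by $z$ the basic sum $\theta^{-q^k}$, of weight $0$ and size $1$.

\subsection{Preliminary lemmas}
For a sequence $(x_k)$ in $\bbC_\infty$, defined for large $k$, set
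\[
\ord(x_k)=\liminf_{k\to\infty}\frac{-\log_q|x_k|}{q^k}.
\]
The first lemma is a Liouville inequality.

\begin{lemma}\label{lem:height}
Let $E/K$ be an extension of degree $D$, let $P$ be an $E$-linear combination of basic sums of size at most $S$, and let $g\in G$. Then $\ord P^g\geq-S$. If $P^g(k)\neq0$ for infinitely many $k$, then $\ord P^g\leq4DS$.
\end{lemma}
\begin{proof}
For $j\leq k$, the coefficients of $b_j$ lie in $A$ and have degree at most $q^k$. Hence $|Y^g(k)|\leq q^{Sq^k}$ for a basic sum $Y$ of size at most $S$, which gives the first claim.

Next, $l_j$ divides $l_k$, and $\deg l_k\leq2q^k$. So $\theta^{Sq^k}l_k^SY^g(k)$ lies in $A$ and has degree at most $4Sq^k$. We may assume that the coefficients of $P$ are integral over $A$. Then $\theta^{Sq^k}l_k^SP^g(k)$ is an integral element of $E$, and its conjugates are $O(q^{4Sq^k})$. If it is non-zero, its norm has absolute value at least $1$. Thus $|P^g(k)|\geq c\,q^{-4DSq^k}$ with $c>0$ independent of $k$.
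\end{proof}

For truncated sums coming from a $t$-motive, all shifts $k\mapsto k+n$ lie in a fixed finite-dimensional space. The next lemma is our substitute for this property.

\begin{lemma}\label{lem:shift}
Let $Y$ be a basic sum of weight $w$ and size $S$, and let $n\geq0$. Then
\[
Y^g(k+n)=\sum_{i=1}^{m}f_i(\theta^{-q^k})\,Y_i^g(k),\qquad m\leq(n+1)^S,
\]
where the $f_i$ are rational functions over $K$, and the $Y_i$ are basic sums of weight $w$ and size at most $S$.
\end{lemma}
\begin{proof}
Split $Y^g(k+n)$ into $(n+1)^r$ parts by prescribing, for each $1\leq\nu\leq r$, either that $j_\nu\leq k$ or that $j_\nu=k+i$ for a given $1\leq i\leq n$. The index $j_0$ equals $k+n$. For an index $k+i$ we have
\[
\theta^{q^{k+i}}=z^{-q^i},\qquad
l_{k+i}=l_k\prod_{u=1}^{i}(\theta-z^{-q^u}),\qquad
b_{k+i}=b_k\prod_{u=0}^{i-1}(t-z^{-q^u}).
\]
So a digit factor involving $b_{k+i}$ is a $K(z)$-linear combination of at most $n+1$ digit factors involving $b_k$. A position $t^{k+i+e}$ is again of the allowed form, with $\mu=0$, and what remains of $C$ is a function of the remaining differences $j_\nu-k$. We obtain at most $(n+1)^{r+\rho}$ basic sums, and $r+\rho\leq S$.
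\end{proof}

We shall use Anderson's log-algebraicity theorem in its several-variable form.

\begin{theorem}[Anderson \cite{Anderson1996}; Angl\`es--Pellarin--Tavares Ribeiro \cite{APTR2018}]\label{thm:logalg}
For each $\rho\geq0$ there are $\sigma_0,\sigma_1,\ldots\in\Fq[t_1,\ldots,t_\rho,X]$, almost all zero, such that for all $d\geq0$
\[
\sum_{a\in A_{+,d}}\frac{a(t_1)\cdots a(t_\rho)}{a}
=\sum_{\substack{i+j=d\\ i,j\geq0}}\sigma_i(t_1,\ldots,t_\rho,\theta^{q^j})\,
\frac{b_j(t_1)\cdots b_j(t_\rho)}{l_j}.
\]
\end{theorem}

Let $b_j^{(e)}$ be obtained from $b_j$ by raising each coefficient to the power $q^e$.

\begin{corollary}\label{cor:logalg}
For $\rho\geq0$ and $s\geq1$ there are $e\geq1$ and $Q_0,Q_1,\ldots\in K[t_1,\ldots,t_\rho,X]$, almost all zero, such that for all $d\geq0$
\[
\sum_{a\in A_{+,d}}\frac{a(t_1)\cdots a(t_\rho)}{a^s}
=\sum_{\substack{i+j=d\\ i,j\geq0}}Q_i(t_1,\ldots,t_\rho,\theta^{q^j})\,
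\frac{b_j^{(e)}(t_1)\cdots b_j^{(e)}(t_\rho)}{l_j^s}.
\]
\end{corollary}
\begin{proof}
Choose $e\geq1$ with $q^e\geq s$. Apply Theorem~\ref{thm:logalg} with $q^e-s$ extra variables, replace $\theta$ by $\theta^{q^e}$, and then set the extra variables equal to $\theta$. This gives the required left-hand side. On the right, $l_j$ becomes $l_j^{q^e}$, and each extra variable contributes
\[
b_j^{(e)}(\theta)=\frac{l_{j+e-1}}{l_{e-1}}
=\frac{l_j}{l_{e-1}}\prod_{u=1}^{e-1}\bigl(\theta-(\theta^{q^j})^{q^u}\bigr).\qedhere
\]
\end{proof}

\subsection{The transfer}
Let $\zeta^g_{\Pi,\leq k}(\fs)$ be the part of $\zeta_\Pi^g(\fs)$ in which all $a_i$ have degree at most $k$.

\begin{theorem}\label{thm:transfer}
The function $(g,k)\mapsto\zeta^g_{\Pi,\leq k}(\fs)$ lies in $\cT_{\wt(\fs)}$, and
\[
\ord\bigl(\zeta^g_{\Pi,\leq k}(\fs)-\zeta^g_\Pi(\fs)\bigr)>0\qquad\text{for all }g\in G.
\]
\end{theorem}
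\begin{proof}
\emph{Step 1: separating the degrees.} The $\Fq$-span of $a_1,\ldots,a_r$ has a basis $c_1,\ldots,c_m\in A_+$ with degrees $d_1>\cdots>d_m$. So the column vector $a$ equals $Mc$, where $M$ is an $r\times m$ matrix of rank $m$ over $\Fq$. The pair $(M,c)$ is unique up to $(M,c)\mapsto(MU^{-1},Uc)$ with $U$ upper unitriangular. The condition $Mc\in A_+^r$ depends only on $M$, and $\max_i\deg a_i=d_1$. Choose one $M$ in each class. The sum then splits into finitely many sums over $c$, in which the denominator is a product of $\wt(\fs)$ non-zero $\Fq$-linear forms in $c$. These forms span the space of all linear forms.

\emph{Step 2: partial fractions.} Say that a form has \emph{index} $\nu$ if $c_\nu$ is the first variable occurring in it, and scale it so that $c_\nu$ has coefficient $1$. If two distinct forms $L,L'$ in a denominator have the same index, apply
\[
\frac1{LL'}=\frac1{(L-L')L'}-\frac1{(L-L')L}.
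\]
No non-zero form vanishes at $c$, so this is legitimate. It preserves the number of forms and their span, and it increases the sum of their indices. The process therefore stops. Each final denominator is a product of positive powers of $m$ forms, one of each index, and we take these as new variables. This unitriangular change permutes the vectors $c$ with given degrees. We may thus assume, after changing $M$, that the denominator is $c_1^{e_1}\cdots c_m^{e_m}$, with $e_\nu\geq1$ and $\sum e_\nu=\wt(\fs)$.

\emph{Step 3: the pattern.} The degree of each $a_i$, and of each non-zero $a_i-a_j$, is some $d_\mu$, with $\mu$ determined by $M$. So the $g$-pattern of $Mc$ is determined by the differences $d_\mu-d_\nu$ and by finitely many elements of $\Fq$: the digits $\delta^g_{d_\mu}(c_\nu)$ and the coordinates of $c_\nu\bmod N$. Any $\Fq$-valued function of these elements is a polynomial of degree less than $q$ in each of them. Hence $\zeta^g_{\Pi,\leq k}(\fs)$ is a finite sum of expressions
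\begin{equation}\label{eq:separated}
\sum_{k\geq d_1>\cdots>d_m\geq0}C(d_1,\ldots,d_m)\prod_{\nu=1}^m\
\sum_{c\in A_{+,d_\nu}}\frac{\psi_\nu(c)}{c^{e_\nu}}.
\end{equation}
Here $C$ is $\Fq$-valued and depends only on the differences $d_\mu-d_\nu$. Each $\psi_\nu$ is a fixed product of digits $\delta^g_{d_\mu}$ and residue forms.

\emph{Step 4: basic sums.} An inner sum in \eqref{eq:separated} is obtained from Corollary~\ref{cor:logalg} by applying one of these linear forms to each variable $t_\alpha$. Since the forms are defined over $\Fq$, we have
\[
[t^{d}]\bigl(g\,t^ub_j^{(e)}\bigr)=\bigl([t^{d-u}](g\,b_j)\bigr)^{q^e},
\qquad
\chi\bigl(t^ub_j^{(e)}\bigr)=\chi(t^ub_j)^{q^e}.
\]
Write $d_\nu=i_\nu+j_\nu$ as in the corollary. There are finitely many choices of $(i_\nu)$. For each of them, $C$ and the inequalities $k\geq d_1>\cdots>d_m$ depend only on the numbers $j_\nu-k$. So \eqref{eq:separated} is a $K$-linear combination of basic sums of weight $\wt(\fs)$.

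\emph{Step 5: convergence.} All inner sums in \eqref{eq:separated} have absolute value at most $1$. Let $\rho$ be the number of factors of $\psi_1$, let $d=d_1>\rho$, and put $u=d-\rho-1$. For $c\in A_{+,d}$ set $\langle c\rangle=c/\theta^d$. Using the base $q$ digits $y_i$ of $-e_1$ modulo $q^u$, we have
\[
\langle c\rangle^{-e_1}\equiv\prod_{i<u}\bigl(\langle c\rangle^{q^i}\bigr)^{y_i}
\pmod{\theta^{-q^u}}.
\]
Each $\langle c\rangle^{q^i}$ is an affine function of the $d$ free coefficients of $c$. Thus, modulo $\theta^{-q^u}$, the product $\psi_1(c)\langle c\rangle^{-e_1}$ is a polynomial in these coefficients of degree at most $\rho+u(q-1)<d(q-1)$. Such a polynomial sums to zero over $\Fq^d$. So the terms of \eqref{eq:separated} with $d_1=d$ have absolute value at most $q^{-q^{d-\rho-1}}$, and the second claim follows.
\end{proof}

\section{Fixed relations}\label{sec:fixed}
Extending the terminology used for power sums in \cite{Hu2026}, call a linear relation among basic sums \emph{fixed} if it holds at $g=1$ for every $k$. We show that infinitely many $k$ are enough, and that fixed relations are homogeneous and hold for all $g$.

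\begin{theorem}\label{thm:fixed}
Let $P=\sum_wP_w$ with $P_w\in\cT_w$. If $P^1(k)=0$ for infinitely many $k$, then $P_w^g(k)=0$ for all $w$, $g$ and $k$. In particular, $\cT=\bigoplus_w\cT_w$.
\end{theorem}

The proof reads off the leading term of a basic sum at a prime of large degree. We need the theorem of Hayes \cite{Hayes1965}: given $N\in A_+$, $g\in G$ and $m\geq1$, for every sufficiently large $n$ there is an irreducible $\wp\in A_{+,n}$ with
\begin{equation}\label{eq:Hayes}
\wp\equiv1\pmod N,\qquad t^{-n}\wp(t)\equiv g\pmod{t^{-m}}.
\end{equation}

\begin{lemma}\label{lem:congruence}
Let $Y$ be a basic sum of weight $w$, whose residue forms vanish on $N(t)\Fq[t]$. Fix $g\in G$ and $j\geq0$, and take $m$ large in terms of $Y$ and $j$. If $\wp$ is a prime of degree $n>j+1$ satisfying \eqref{eq:Hayes}, then
\[
l_n^w\,Y^1(j+n)\equiv Y^g(j)\pmod\wp,
\]
both sides being $\wp$-integral.
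\end{lemma}
\begin{proof}
The prime $\wp$ does not divide $\theta$, nor $l_i$ for $i<n$. It divides $l_i$ exactly once for $n\leq i\leq j+n$. Since $s_1,\ldots,s_r\geq1$, a term of $l_n^wY^1(j+n)$ in which some index is less than $n$ vanishes modulo $\wp$.

In the other terms, write the indices as $j_\nu+n$ with $0\leq j_\nu\leq j$. The value of $C$ is then $C(j_1-j,\ldots,j_r-j)$. Modulo $\wp$ we have $\theta^{q^n}\equiv\theta$ and $b_n(t)\equiv\wp(t)$. So for $0\leq i\leq j$,
\[
\theta^{q^{i+n}}\equiv\theta^{q^i},\qquad
l_{i+n}/l_n\equiv l_i,\qquad
b_{i+n}(t)\equiv\wp(t)\,b_i(t).
\]
By \eqref{eq:Hayes}, it follows that $\chi(b_{j_\nu+n})\equiv\chi(b_{j_\nu})$, and that
\[
[t^{j_\mu+n+e}]\,b_{j_\nu+n}\equiv[t^{j_\mu+e}]\bigl(t^{-n}\wp(t)\,b_{j_\nu}\bigr)
=[t^{j_\mu+e}]\bigl(g\,b_{j_\nu}\bigr)
\]
as soon as $m>j+|e|$. The remaining terms are therefore congruent to those of $Y^g(j)$.
\end{proof}

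\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Basic sums take values in $K$. By expanding the coefficients in a $K$-basis of $\oK$, we may assume that they lie in $K$. Let $W$ be the largest weight which occurs, and fix $g$ and $j$.

For each large $k$ with $P^1(k)=0$, put $n=k-j$ and choose a prime $\wp$ of degree $n$ to which Lemma~\ref{lem:congruence} applies for all the basic sums involved. We may assume that the coefficients are $\wp$-integral. As $\wp\mid l_n$, the lemma gives
\[
0=l_n^WP^1(k)\equiv P_W^g(j)\pmod\wp.
\]
Thus $P^g_W(j)\in K$ is divisible by infinitely many primes, so it is zero. Hence $P_W=0$, and we conclude by descending induction on $W$.
\end{proof}

\section{Proofs of Theorems \ref{thm:direct} and \ref{thm:twist}}\label{sec:proof}

\subsection{A transcendence criterion}
For $x=(\lambda,g)\in K^\times\times G$ and $P=\sum_wP_w\in\cT$, put
\[
P^x(k)=\sum_w\lambda^wP_w^g(k).
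\]
By Theorem~\ref{thm:fixed}, $P\mapsto P^x$ is a well-defined homomorphism from $\cT$ to the algebra of sequences. For $x=(1,1)$ it is $P\mapsto P^1$.

\begin{definition}
A set $X\subset K^\times\times G$ is \emph{determining} if, for every $P\in\cT$, the sequence $P^1$ is a $K$-linear combination of finitely many sequences $P^x$ with $x\in X$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $X$ be determining, and let $y\in\cT$. Suppose that $y^x(k)$ has a non-zero limit for every $x\in X$. Then $\ord y^1\leq0$.
\end{theorem}

The proof is a form of Mahler's method. The idea of building the auxiliary polynomial from truncated quantities, outside their ideal of relations, comes from the proof of Nishioka's theorem by Adamczewski and Faverjon \cite{AF2023}. They treat systems of finite rank. Here a growth argument replaces that hypothesis.

\begin{proof}
Suppose that $\ord y^1>\gamma>0$. Write $y$ as a combination of basic sums of size at most $S$, with coefficients in an extension $E/K$ of degree $D$. Let $n$ be a large integer, and put
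\[
\varepsilon=\frac1{8D},\qquad T=\lfloor\gamma q^n\rfloor,\qquad \Delta=\lfloor q^{n/2}\rfloor.
\]

\emph{Step 1: an order function.} Let $\mathcal R$ be the $E$-algebra spanned by the basic sums, localized at the non-zero elements of $E[z]$. For $Q\in\mathcal R$, the value $Q^x(k)$ is defined for large $k$. Set
\[
v(Q)=\inf_{x\in X}\ord Q^x.
\]
Then $v(Q+Q')\geq\min\{v(Q),v(Q')\}$, $v(zQ)=v(Q)+1$ and $v(1)=0$, and $v$ is unchanged under multiplication by $E^\times$. By Lemma~\ref{lem:height}, a basic sum of size $S'$ has $v\geq-S'$. Since $X$ is determining,
\begin{equation}\label{eq:dominate}
v(Q)\leq\ord Q^1.
\end{equation}

By Lemma~\ref{lem:shift}, there is $F\in\mathcal R$ with $F^x(k)=y^x(k+n)$ for all $x$. It lies in the $E(z)$-span of basic sums $Y_1,\ldots,Y_m$ of size at most $S$, where $m=O(n^S)$. For $x\in X$, the sequence $|F^x(k)|$ is eventually a non-zero constant. Therefore
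\begin{equation}\label{eq:F}
v(FQ)=v(Q)\quad\text{for all }Q\in\mathcal R,\qquad\text{while}\qquad\ord F^1\geq T.
\end{equation}

\emph{Step 2: a degree of slow growth.} Let $M_\delta$ be the $E(z)$-span of the monomials of degree at most $\delta$ in $Y_1,\ldots,Y_m$. Let $M_\delta(i)$ be the $E$-space $\{Q\in M_\delta:v(Q)\geq i\}$, and put
\[
c_\delta=\dim_{E(z)}M_\delta,\qquad c'_\delta=\dim_E M_\delta(0)/M_\delta(1).
\]
Elements of $M_\delta(0)$ which are $E$-independent modulo $M_\delta(1)$ are $E(z)$-independent. Indeed, a relation can be taken with coefficients in $E[z]$ not all divisible by $z$, and then reduced modulo $z$. Hence
\[
1\leq c'_\delta\leq c_\delta\leq(\delta+1)^m.
\]
We claim that some $0\leq\delta<\Delta$ satisfies
\begin{equation}\label{eq:slow}
c'_{\delta+1}-c'_\delta<\varepsilon\,c_{\delta+1}.
\end{equation}
Otherwise $c'_\delta\leq(1-\varepsilon)c'_{\delta+1}$ for all such $\delta$, and so $(1-\varepsilon)^{-\Delta}\leq(\Delta+1)^m$. This is false for large $n$, since $\Delta$ grows exponentially in $n$ and $m$ polynomially.

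\emph{Step 3: the auxiliary sum.} Since $M_\delta(i)=z^iM_\delta(0)$, the quotient $M_\delta(0)/M_\delta(T)$ has dimension $Tc'_\delta$. By \eqref{eq:F}, multiplication by $F$ gives an injection
\[
M_\delta(0)/M_\delta(T)\hookrightarrow M_{\delta+1}(0)/M_{\delta+1}(T).
\]
By \eqref{eq:slow}, its cokernel has dimension less than $\varepsilon Tc_{\delta+1}$.

Choose monomials $\mu_1,\ldots,\mu_{c_{\delta+1}}$ forming an $E(z)$-basis of $M_{\delta+1}$. The elements
\[
z^{\Delta S+i}\mu_j\qquad(0\leq i\leq\varepsilon T,\quad 1\leq j\leq c_{\delta+1})
\]
are $E$-independent and lie in $M_{\delta+1}(0)$. There are more than $\varepsilon Tc_{\delta+1}$ of them. So some non-zero $E$-linear combination $P$ of them has the form
\[
P=FQ+Q',\qquad v(Q)\geq0,\quad v(Q')\geq T.
\]
By \eqref{eq:dominate} and \eqref{eq:F}, we get $\ord P^1\geq T$.

\emph{Step 4: the contradiction.} The element $P$ is a non-zero combination of basic sums of size at most $2\Delta S+\varepsilon T$. By Theorem~\ref{thm:fixed}, $P^1(k)\neq0$ for all large $k$. Now Lemma~\ref{lem:height} gives
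\[
T\leq\ord P^1\leq4D(2\Delta S+\varepsilon T)=8DS\Delta+T/2,
\]
which is false for large $n$.
\end{proof}

\subsection{The direct sum theorem}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Suppose that $\sum_w\xi_w=0$, where the $\xi_w\in\cZ_w$ are not all zero. Write each $\xi_w$ as a combination of patterned MZVs and truncate them. By Theorem~\ref{thm:transfer}, we obtain $y_w\in\cT_w$ with $\ord(y_w^1-\xi_w)>0$. So $y=\sum_wy_w$ satisfies $\ord y^1>0$.

Let $X$ consist of the pairs $(\lambda,1)$ with $\sum_w\lambda^w\xi_w\neq0$. Only finitely many $\lambda\in K^\times$ are excluded. For any $P\in\cT$, the sequence $P^{(\lambda,1)}$ is a polynomial in $\lambda$, so $X$ is determining by Lagrange interpolation. For $x=(\lambda,1)\in X$, the sequence $y^x$ tends to $\sum_w\lambda^w\xi_w\neq0$. This contradicts Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{The twisting theorem}
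If $g\equiv g'\pmod{t^{-m}}$, then $\prec_g$ and $\prec_{g'}$ agree on polynomials of degree less than $m$. Hence $\zeta^g_\Pi(\fs)$ is continuous in $g$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $\xi^g$ be the left-hand side of the desired identity. Let $y\in\cT$ be obtained by applying $\Phi$ to the truncated sums. Then $y^g(k)\to\xi^g$. Since $\xi^1=0$, Theorem~\ref{thm:transfer} gives $\ord y^1>0$.

Suppose that $\xi^g\neq0$ for some $g$ arbitrarily close to $1$. Choose $h_1,h_2,\ldots$ in $t^{-1}\Fq[[t^{-1}]]$ inductively, with $\xi^{1+h_i}\neq0$, as follows. Once $h_i$ is chosen, continuity gives an open additive subgroup $U_i$ such that $\xi$ has no zero on $1+h_i+U_i$. We take all later $h_j$ in $U_i$. For a finite set $I$ of positive integers, put $g_I=1+\sum_{i\in I}h_i$. Then $\xi^{g_I}\neq0$ whenever $I\neq\emptyset$.

A digit factor is an affine function of $g$. So, if $P$ is a combination of basic sums with at most $\rho$ digit factors each, its differences of order $\rho+1$ in $g$ vanish:
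\[
\sum_{I\subset\{1,\ldots,\rho+1\}}(-1)^{\#I}P^{g_I}(k)=0\qquad\text{for all }k.
\]
Since $g_\emptyset=1$, the set $X=\{(1,g_I):I\neq\emptyset\}$ is determining. This again contradicts Theorem~\ref{thm:criterion}.
\end{proof}

\section{Double zeta values}\label{sec:double}
It remains to prove Theorem~\ref{thm:double}. In view of the twisting theorem, the point is to show that double zeta values really vary with $g$. We use three classical facts.

\begin{enumerate}
\item (Anderson--Thakur \cite{AT1990}.) For $s\geq1$ there is a non-zero $H_s\in K[X]$ such that $\rS_n(s)=H_s(\theta^{q^n})/l_n^s$ for all $n\geq0$.
\item (Wade \cite{Wade1941}.) The number $u=\prod_{i\geq1}(1-\theta^{1-q^i})^{-1}$, an algebraic multiple of the Carlitz period, is transcendental over $K$.
\item (Sheats \cite[Theorem~1.2]{Sheats1998}, applied to $q^M-s$ for large $M$.) Let $\kappa(k)\in\mathbb F_p$ be the coefficient of $\prod_ix_i^{k_i}$ in $(1+x_0+\cdots+x_{n-1})^{-s}$. Among the tuples $k$ of positive multiples of $q-1$ with $\kappa(k)\neq0$, exactly one minimizes $\sum_i(n-i)k_i$.
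\end{enumerate}

Fix $\vartheta\in\oK$ with $\vartheta^{q-1}=\theta$. For $\rho,s\geq1$, put
\[
D_n^\rho(s)=\sum_{a\in A_+}\frac{([\theta^n]a)^\rho}{a^s}.
\]

\begin{lemma}\label{lem:asymptotic}
There are $c_s\in\oK^\times$ and an integer $\gamma_s>0$ such that, as $n\to\infty$,
\[
D_n^\rho(s)=(-1)^{ns}\bigl(c_su^s+o(1)\bigr)\,\vartheta^{-\gamma_sq^n}.
\]
\end{lemma}
\begin{proof}
We have $l_n=(-1)^n\vartheta^{q^{n+1}-q}\prod_{i=1}^n(1-\theta^{1-q^i})$. By (i), $\rS_n(s)$ therefore has an expansion of the stated form, with $\gamma_s>0$ because $\rS_n(s)\to0$. It suffices to show that $D_n^\rho(s)/\rS_n(s)\to1$.

Writing $a=\theta^nb+c$ with $\deg c<n$, we get $D_n^\rho(s)=\sum_{b\in A_+}b(0)^\rho f(\theta^nb)$, where
\[
f(x)=\sum_{\substack{c\in A\\ \deg c<n}}(x+c)^{-s}
=(-1)^n\sum_k\kappa(k)\,\theta^{\sum_iik_i}\,x^{-s-\sum_ik_i}
\qquad(|x|\geq q^n),
\]
and $k$ runs over the tuples of positive multiples of $q-1$. By (iii), the series for $f(\theta^n)=\rS_n(s)$ has a unique largest term. Replacing $\theta^n$ by $\theta^nb$ multiplies each term by a factor of absolute value at most $|b|^{-n}$. So $|f(\theta^nb)|\leq q^{-n}|\rS_n(s)|$ for $b\neq1$.
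\end{proof}

\begin{theorem}\label{thm:nonconstant}
Let $\xi^g$ be a non-trivial $\oK$-linear combination of the twisted values $\zeta_l^g(s_1,s_2)$ with $s_1>s_2$ and $s_1+s_2=w$. Then $g\mapsto\xi^g$ is not constant on any neighbourhood of $1$.
\end{theorem}
\begin{proof}
Only pairs $a\succ_gb$ of equal degree depend on $g$. For them we use the partial fraction decomposition
\[
\frac1{a^{s_1}b^{s_2}}=\sum_{i=1}^{w-1}\left(
\frac{(-1)^{s_2}\binom{i-1}{s_2-1}}{(a-b)^ia^{w-i}}
+\frac{(-1)^{s_1}\binom{i-1}{s_1-1}}{(b-a)^ib^{w-i}}\right).
\]
Let $\eta_i^g$ be the sum of $(a-b)^{-i}a^{i-w}$ over the pairs $a\succ_gb$ of equal degree. The same sum over all pairs $a\neq b$ of equal degree is independent of $g$. So, up to a term independent of $g$, the value $\zeta_l^g(s_1,s_2)$ equals
\[
\sum_{i=1}^{w-1}\left((-1)^{s_2}\binom{i-1}{s_2-1}-(-1)^{s_1}\binom{i-1}{s_1-1}\right)\eta_i^g.
\]
For $s_1>s_2$, the first non-zero coefficient occurs at $i=s_2$. Hence, up to a constant, $\xi^g=\sum_i\alpha_i\eta_i^g$ with $\alpha_i\in\oK$ not all zero.

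Grouping the pairs according to the degree $j$ and the leading coefficient of $a-b$, we find
\[
\eta_i^g=\sum_{j\geq0}\rS_j(i)\sum_{\substack{a\in A_+\\ \deg a>j}}
\frac{\varphi_i(\delta^g_j(a))}{a^{w-i}},
\qquad
\varphi_i(x)=\sum_{\substack{x'\in\Fq\\ x'<x}}(x-x')^{-i}.
\]
The function $\varphi_i$ vanishes at the least element of $\Fq$ but not at the next one. So it is given by a polynomial of degree between $1$ and $q-1$. Let $\rho$ be the largest of these degrees for $\alpha_i\neq0$, and let $\beta_i$ be the coefficient of degree $\rho$ in $\alpha_i\varphi_i$. The $\beta_i$ are not all zero.

Take $g=1+xt^{-m}$ with $x\in\Fq$ and $m\geq1$. Then $\delta_j^g(a)=[\theta^j]a+x\,[\theta^{j+m}]a$, so $\xi^g$ is a polynomial in $x$ of degree at most $\rho<q$. If $\xi^g$ is constant near $1$, then for large $m$ its coefficient of $x^\rho$ vanishes:
\begin{equation}\label{eq:top}
\sum_{i=1}^{w-1}\beta_i\sum_{j\geq0}\rS_j(i)\,D^\rho_{j+m}(w-i)=0.
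\end{equation}
Let $\gamma$ be the least $\gamma_{w-i}$ with $\beta_i\neq0$. Multiply \eqref{eq:top} by $\vartheta^{\gamma q^m}$, and let $m\to\infty$ through even integers. Since $\rS_0(i)=1$ and $|\rS_j(i)|\leq1$, Lemma~\ref{lem:asymptotic} shows that only terms with $j=0$ survive, and that
\[
\sum_{i:\ \gamma_{w-i}=\gamma}\beta_i\,c_{w-i}\,u^{w-i}=0.
\]
This is a non-trivial algebraic equation for $u$, contradicting (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Let $\mathcal O$ be the $\oK$-algebra generated by the order-free values and the $\zeta_l(s,\ldots,s)$. Its fraction field is $\cK$. Suppose that a non-trivial combination $\xi$ is algebraic over $\cK$.

By Theorem~\ref{thm:direct}, each $\lambda\in K^\times$ defines an automorphism of $\sum_w\cZ_w$, acting on $\cZ_w$ by $\lambda^w$. It preserves $\mathcal O$, and hence the $\oK$-space of elements algebraic over $\cK$. So each homogeneous component of $\xi$ is algebraic over $\cK$, and we may assume that only one weight occurs.

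Choose a non-zero $\Phi\in\mathcal O[X]$ with $\Phi(\xi)=0$. The generators of $\mathcal O$ are unchanged by twisting. So Theorem~\ref{thm:twist} gives $\Phi(\xi^g)=0$ for all $g$ near $1$. As $\Phi$ has finitely many roots and $\xi^g$ is continuous, $\xi^g$ is constant near $1$. This contradicts Theorem~\ref{thm:nonconstant}.
\end{proof}

\end{document}
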